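\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\n{\nabla}
\newcommand\tR{\tilde R}
\newcommand\cP{\mathcal P}
\newcommand\cZ{\mathcal Z}
\newcommand\bZ{\overline{\mathcal Z}}
\newcommand\cU{\mathcal U}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\im{\operatorname{Im}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Odd-dimensional Riemannian manifolds of positive spherical rank}
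\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian manifold $M^n$ has positive spherical rank if every geodesic carries a parallel field of eigenvectors of the Jacobi operator with eigenvalue $1$. Schmidt, Shankar and Spatzier conjectured that a complete manifold of positive spherical rank with $\sec\ge1$ is locally symmetric. For odd $n$, they proved this when every geodesic carries $n-2$ such fields. We prove the conjecture in all odd dimensions, and for spheres of every dimension, using only the bound $\Ric\ge n-1$.
\end{abstract}

\section{Introduction}

Let $M^n$ be a connected $C^\infty$ Riemannian manifold with curvature tensor $R$. The \emph{spherical rank} of a unit speed geodesic $\gamma$ is the dimension of the space of parallel fields $W$ along $\gamma$ such that $R(W,\dot\gamma)\dot\gamma=W$. When $\sec\ge1$ or $\sec\le1$, this equation says that $W$ is normal to $\gamma$ and spans with $\dot\gamma$ planes of curvature $1$.

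\begin{definition*}
The \emph{spherical rank} of $M$ is the least spherical rank of its geodesics.
\end{definition*}

\begin{example}
A manifold of constant curvature $1$ has spherical rank $n-1$.
\end{example}

\begin{example}\label{ex:proj}
The complex and quaternionic projective spaces and the Cayley plane, scaled so that their curvatures fill $[1,4]$, have spherical ranks $n-2$, $n-4$ and $n-8$. Their geodesics have length $\pi$, and the fields $W$ are tangent to totally geodesic real projective planes.
\end{example}

\begin{example}\label{ex:susp}
Let $g'$ be any metric with $\sec\ge1$. The metric $dt^2+\sin^2t\,g'$, $0<t<\pi$, has $\sec\ge1$. Its spherical rank is positive, since the suspension of a geodesic of $g'$ is a totally geodesic surface of curvature $1$. This metric is incomplete.
\end{example}

By Example~\ref{ex:susp}, rigidity can only be expected globally. For closed manifolds with an \emph{upper} curvature bound, rank rigidity was proved by Ballmann and Burns--Spatzier \cite{Ba,BS} for $\sec\le0$, by Hamenst\"adt \cite{Ha} for $\sec\le-1$, and by Shankar, Spatzier and Wilking \cite{SSW} for $\sec\le1$. For the lower bound $\sec\ge0$ it fails \cite{SS}.

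Schmidt, Shankar and Spatzier \cite{SSS} conjectured that \emph{a complete manifold with $\sec\ge1$ and positive spherical rank is locally isometric to a compact rank one symmetric space}. Their results assume that the rank is at least $n-2$. Under that assumption they proved the conjecture for odd $n$, for spheres of dimension $n\ne6$, for K\"ahler manifolds, and for manifolds satisfying the Raki\'c duality principle. Lin \cite{Lin} showed, with no curvature bound, that a complete three-manifold of positive spherical rank has constant curvature $1$.

We prove the following.

\begin{theorem*}
Let $M^n$ be a complete, simply connected Riemannian manifold of positive spherical rank. Suppose that $n$ is odd, or that $M$ has the integral homology of $S^n$. Then:
\begin{enumerate}
\item $M$ is homeomorphic to $S^n$, all its geodesics are closed with least period $2\pi$, and its volume is that of the unit sphere.
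\item If $\Ric\ge n-1$, then $M$ is isometric to the unit sphere.
\end{enumerate}
\end{theorem*}

Applying this to the universal cover, we settle the conjecture in odd dimensions and for spheres:

\begin{corollary*}
A complete manifold $M^n$ with $\sec\ge1$ and positive spherical rank has constant curvature $1$ if $n$ is odd, or if its universal cover is a homology sphere.
\end{corollary*}

We do not prove the conjecture for the remaining even-dimensional manifolds. Their universal covers have the cohomology rings of the spaces in Example~\ref{ex:proj}.

The use of a polynomial kernel vector follows Nikolayevsky's classification of IP curvature tensors in dimension seven \cite{N}. There a curvature operator is treated as a polynomial matrix, factors are cancelled by passing to their complex zeros and using unique factorization, and a polynomial vector in the kernel is confronted with a parity obstruction. Here a similar cancellation is applied to Jacobi fields (Lemma~\ref{l:cont}). It yields a polynomial kernel vector (Lemma~\ref{l:poly}), which leads to an obstruction modulo $2$ (Lemma~\ref{l:pi}).

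Three other ideas are borrowed. Totally geodesic distributions on unit tangent spheres, and periodicity of the geodesic flow, appear in \cite{SSS} for rank at least $n-2$. The differentiation in Lemma~\ref{l:tangent} is the one behind the duality principle \cite{Ra}. The complex structure on the space of complex tangent directions of a surface, and its treatment near the real directions, are modelled on the work of LeBrun and Mason \cite{LM}.

Section~\ref{s:proof} contains the proof of the Theorem. Section~\ref{s:even} describes what is left in even dimensions.

\section{Proof of the Theorem}\label{s:proof}

The case $n=2$ is trivial and the case $n=3$ is Lin's theorem, so let $n\ge4$. Until Section~\ref{ss:period}, we only assume that $M$ is complete and has positive spherical rank.

Put $\tR(X,Y)Z=R(X,Y)Z-\ip YZX+\ip XZY$. For a unit vector $v\in T_pM$, let $J_t(v)$ be the symmetric operator $\tR(\cdot,\dot\gamma_v(t))\dot\gamma_v(t)$, carried to $T_pM$ by parallel translation. For $0<\ell\le\pi$, set
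$$
E_\ell(v)=\{w\perp v:\ J_t(v)w=0\ \text{for } 0\le t\le\ell\},\qquad E(v)=E_\pi(v).
$$
Let $k\ge1$ be the least dimension of $E(v)$, and put $m=n-1-k$. The set $\cU\subset SM$ on which $\dim E=k$ is open.

We first show that a pair $v\in\cU$, $w\in E(v)$ is tangent to a thin totally geodesic lune of curvature $1$ (Section~\ref{ss:lunes}). As the metric is only smooth, widening this lune requires a continuation principle, which is proved in Section~\ref{ss:cont}. In Section~\ref{ss:spheres} we use it twice: to close the lunes up to spheres, and to show that $w$ can be chosen polynomial in $v$. Known results then leave two possible lengths of geodesics, $\pi$ and $2\pi$. The first one, which occurs in Example~\ref{ex:proj}, is excluded on spheres in Section~\ref{ss:period}.

\subsection{Totally geodesic lunes}\label{ss:lunes}

Let $\cP$ be the bundle of orthonormal pairs $x=(v,w)$ over $M$. It carries the flow $\phi_t$ of parallel translation along $\gamma_v$, and the rotation
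$$
\rho_s(v,w)=(v(s),w(s))=(\cos s\,v+\sin s\,w,\ -\sin s\,v+\cos s\,w).
$$
For $y\perp v,w$, we write $(0,y)\in T_x\cP$ for the vector which fixes $v$ and moves $w$ in the direction $y$. Put $\theta_t(x)=J_t(v)w$ and $G_t(x)=\ip{J_t(v)w}{w}$, so that $G_t=G_0\circ\phi_t$. Using any metric on $\cP$, define
$$
\mu_\ell(x)=\max_{0\le t\le\ell}\big(|G_t(x)|+|dG_t(x)|+|\partial_t\,dG_t(x)|\big).
$$
On the unit sphere $S^2\subset\R^3$, let $t$ be the distance from a pole $o$ and let $s$ be the longitude. Each $x\in\cP$ over $p$ gives a smooth map
$$
f_x:S^2\setminus\{-o\}\to M,\qquad f_x(s,t)=\exp_p(t\,v(s)).
$$

\begin{lemma}\label{l:est}
For $x$ in a compact subset of $\cP$, and $t\le\ell$ in a compact subset of $(0,\pi)$,
$$
|\theta_t(\rho_sx)|+|\partial_s\theta_t(\rho_sx)|+|\n df_x|(s,t)\le C\mu_\ell(\rho_sx).
$$
If $\mu_\ell(\rho_sx)=0$, then $df_x$ is isometric at $(s,t)$.
\end{lemma}

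\begin{proof}
Write $f=f_x$ and $\mu=\mu_\ell(\rho_sx)$. Let $T,W$ be the parallel translates of $v(s),w(s)$ along the meridian $s$. Among the components of $dG_0$ at $(T,W)$ are $2\ip{\tR(W,T)T}Y$ and $2\ip{\tR(T,W)W}Y$ for $Y\perp T,W$, and $\ip{(\n_Y\tR)(W,T)T}W$ for arbitrary $Y$. Hence the last expression and the vectors $\tR(W,T)T$, $\tR(T,W)W$, $\n_t(\tR(T,W)W)$ are $O(\mu)$. By the second Bianchi identity,
\begin{equation}\label{eq:bianchi}
\ip{(\n_W\tR)(W,T)T}Y=\ip{(\n_Y\tR)(W,T)T}W-\ip{\n_t(\tR(T,W)W)}Y=O(\mu).
\end{equation}
The field $V=\partial_sf-\sin t\,W$ has zero initial data and satisfies
\begin{equation}\label{eq:V}
\n_t^2V+R(V,T)T=-\sin t\,\tR(W,T)T .
\end{equation}
So $V$ and $\n_tV$ are $O(\mu)$. Also $\n_t\n_sW=R(T,\partial_sf)W=\sin t\,T+O(\mu)$. Thus
\begin{equation}\label{eq:frame}
\partial_sf=\sin t\,W+O(\mu),\quad \n_sT=\cos t\,W+O(\mu),\quad \n_sW=-\cos t\,T+O(\mu).
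\end{equation}
From \eqref{eq:bianchi} and \eqref{eq:frame} we get $\n_s(\tR(W,T)T)=O(\mu)$, which bounds $\partial_s\theta_t$. Differentiating \eqref{eq:V} in $s$ now gives $\n_sV=O(\mu)$. The components of $\n df$ are $\n_tT=0$, $\n_sT-\cot t\,\partial_sf$ and $\n_s\partial_sf+\sin t\cos t\,T$, and so all of them are $O(\mu)$. The last assertion follows from \eqref{eq:frame}.
\end{proof}

\begin{lemma}\label{l:tangent}
Suppose $\dim E_\ell$ is constant on an open set $U\subset SM$. Then
$$
\cZ_\ell(U)=\{(v,w)\in\cP:\ v\in U,\ w\in E_\ell(v)\}
$$
is a submanifold on which $\mu_\ell=0$, and the generator of $\rho_s$ is tangent to it.
\end{lemma}

\begin{proof}
Locally on $U$, the space $E_\ell$ is the common kernel in $v^\perp$ of finitely many $J_{t_i}$. So it is a smooth bundle, and $Z=\cZ_\ell(U)$ is its sphere bundle. In particular,
\begin{equation}\label{eq:span}
T_x\cP=T_xZ+\{(0,y):y\perp v,w\},\qquad (0,y)\in T_xZ\iff y\in E_\ell(v).
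\end{equation}
For $t\le\ell$, the function $G_t$ vanishes on $Z$, and $dG_t(0,y)=2\ip{\theta_t}y=0$ there. Hence $\mu_\ell=0$ on $Z$. Since $d\theta_t(0,y)=J_t(v)y$, \eqref{eq:span} also gives $T_xZ=\bigcap_{0<t<\ell}\ker d\theta_t$. By Lemma~\ref{l:est}, this space contains the generator of $\rho_s$.
\end{proof}

Put $\cZ=\cZ_\pi(\cU)$. It has codimension $m$ in $\cP$. On its closure $\bZ$ we have $\mu_\pi=0$, and a pair $(v,w)\in\bZ$ with $v\in\cU$ belongs to $\cZ$.

By a \emph{lune} we mean a set $\Lambda=\{0\le s\le s_1,\ 0\le t<\pi\}$ with $0<s_1\le1$. For $x\in\cZ$, Lemmas~\ref{l:est} and \ref{l:tangent} show that $f_x$ is a totally geodesic isometric immersion for small $|s|$.

Suppose $f_x$ is such an immersion on $\Lambda$, and let $N$ be its normal bundle, of rank $r=n-2$. We identify tangent vectors of $\Lambda$ with their images. The linearization of $\n df$ is
$$
\cD_uY=\n^2_{u,u}Y+R_uY,\qquad R_u=R(\cdot,u)u,
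$$
and it preserves the tangent and the normal parts of $Y$. A section of $N$ with $\cD Y=0$ will be called a \emph{Jacobi section}. For $\eta\in T_x\cP$, let $Y_\eta$ be the normal part of the derivative of $f_x$ in the direction $\eta$. The $1$-jet of $Y=Y_{(0,y)}$ at $o$ is
\begin{equation}\label{eq:jet}
Y(o)=0,\qquad \n_vY=0,\qquad \n_wY=y.
\end{equation}

\begin{lemma}\label{l:crit}
If some Jacobi section on a lune satisfies \eqref{eq:jet}, then $y\in E(v)$.
\end{lemma}

\begin{proof}
On the meridian $s$, such a section $Y$ is $\sin s$ times the Jacobi field with initial data $(0,y)$. So on the meridian $s=0$ we have $Y=0$, and $\n_sY=\sin t\,\n_WY$ is a Jacobi field. Where $Y=0$, the tensor $\n^2Y$ is symmetric by the Ricci identity, hence zero because $\cD Y=0$. Thus $\n_WY$ is the parallel translate of $y$, and the Jacobi equation becomes $J_t(v)y=0$.
\end{proof}

\subsection{Continuation of Jacobi sections}\label{ss:cont}

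In this subsection $\Lambda$ is a lune or the whole sphere, totally geodesically and isometrically immersed in $M$. Scalar and vector products are extended complex bilinearly. For $u\in T_qS^2$, put $\xi=q\times u$. This vector is constant along geodesics, and the Killing $1$-forms of $S^2$ are the linear functions of $\xi$.

The Wronskian $\omega(Y,Z)(u)=\ip{\n_uY}Z-\ip Y{\n_uZ}$ satisfies
\begin{equation}\label{eq:wronski}
(\n_u\omega(Y,Z))(u)=\ip{\cD_uY}Z-\ip Y{\cD_uZ}.
\end{equation}
Call Jacobi sections $Z_1,\dots,Z_{2r}$ a \emph{fundamental system} if their Cauchy data $(Z_i,\n_vZ_i)$ at $o$ form a basis of $N_o\oplus N_o$. By \eqref{eq:wronski}, $\omega(Z_i,Z_j)=\omega_{ij}(\xi)$ for a matrix of real linear forms $\omega_{ij}$. The polynomial $a_0=\det(\omega_{ij})$ is the square of the determinant of the Cauchy data at $(q,u)$. In particular, it is nonzero for the meridian $s=0$.

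Call $q\in S^2$ \emph{ordinary} if the line $\ip q\xi=0$ in $\C P^2$ meets the reduced curve $a_0=0$ only at smooth points, and transversally. Ordinary points form an open dense set. The lines corresponding to the points of the meridian $s=0$ pass through a fixed point off the curve. So all but finitely many points of this meridian are ordinary.

We need the Carleman similarity principle (see \cite[Section 2]{FHS}).

\begin{fact}\label{f:sim}
Let $h$ be a continuous $\C^d$-valued function on a disc in $\C$ which, away from the centre, is $C^1$ and satisfies $|\bar\partial h|\le C|h|$. Then locally $h$ is the product of a continuous invertible matrix and a holomorphic vector. So either $h=0$, or its zeros are isolated and of finite order.
\end{fact}

\begin{lemma}\label{l:cont}
Suppose $\Lambda$ carries a fundamental system, and one of the following holds:
\begin{enumerate}
\item[(a)] $\Lambda$ is a lune, $o$ is ordinary, and $B$ is the side $s=s_1$, including $o$;
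\item[(b)] $\Lambda=S^2$, and $B$ is a nonempty connected open set.
\end{enumerate}
Write $\equiv$ for equality to infinite order at all points of $B$. If $Y$ is a smooth section of $N$ near $B$ with $\cD Y\equiv0$, then $Y\equiv\tilde Y$ for a Jacobi section $\tilde Y$ on $\Lambda$.
\end{lemma}

\begin{proof}
We extend a polynomial multiple of $Y$, and then cancel the prime factors of the multiplier.

\smallskip\noindent\textbf{Step 1.} \emph{Extension of a multiple.}
Consider pairs $(a,\Psi)$, where $a\in\C[\xi]$ divides $a_0$, and $\Psi(q,u)\in N_q\otimes\C$ is smooth in $q\in\Lambda$ and is a homogeneous polynomial in $u$ of degree $\deg a$. Call such a pair \emph{admissible} if
\begin{equation}\label{eq:adm}
(\n^2_{u,u}\Psi)(u)+R_u\Psi(u)=0\ \text{ on }\Lambda,\qquad \Psi\equiv a(\xi)Y.
\end{equation}
The first equation says that $\Psi(\dot c)$ is a Jacobi field along every geodesic $c$. Being polynomial in $u$, it holds for complex $u$ as well.

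The Killing equation on $S^2$ prolongs to a flat connection. Since $B$ is connected, \eqref{eq:wronski} therefore gives $\omega(Y,Z_j)\equiv\lambda_j(\xi)$ with linear forms $\lambda_j$. By Cramer's rule there are homogeneous polynomials $U_i$ with $\sum_iU_i\omega_{ij}=a_0\lambda_j$. Put $\Psi=\sum_iU_i(\xi)Z_i$. The vector
$$
\textstyle\sum_iU_i\,(Z_i,\n_uZ_i)-a_0\,(Y,\n_uY)
$$
has symplectic product $\equiv0$ with each $(Z_j,\n_uZ_j)$. Hence $a_0(\Psi-a_0Y)\equiv0$. Taylor series at a point of $B$ have components in the integral domain $\C[[x_1,x_2]][u_1,u_2]$, in which $a_0(q\times u)\neq0$. So $\Psi\equiv a_0Y$, and $(a_0,\Psi)$ is admissible.

Take an admissible pair of least degree. If $a$ is constant, then $\tilde Y=\operatorname{Re}(\Psi/a)$ is as required. Suppose instead that $a$ has a prime factor $b$. In Steps 2--4 we prove:
\begin{equation}\label{eq:claim}
\Psi(q,u)=0\quad\text{if $q$ is an ordinary interior point of $\Lambda$, $u\in T_qS^2\otimes\C$ and $b(q\times u)=0$.}
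\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{A Cauchy--Riemann system on the curve $b=0$.}
For $\xi\in\C^3$, put $u=\xi\times q$ and $z(q,\xi)=(\Psi(u),(\n_u\Psi)(u))$. Where $\ip q\xi=0$, we have $q\times u=\xi$ and $\n_uu=0$, and so
\begin{equation}\label{eq:transport}
\n_uz=\begin{pmatrix}0&1\\-R_u&0\end{pmatrix}z .
\end{equation}
If a real geodesic with $b(\xi)=0$ reaches $B$ within $\Lambda$, then $z$ vanishes at that point by \eqref{eq:adm}, hence along the geodesic. In case (a), every geodesic through an interior point reaches $B$.

Suppose first that $b$ is proportional to $\ip{q_0}\xi$ with $q_0\in S^2$. Then \eqref{eq:claim} concerns only the real geodesics through $q_0$, and case (a) is done. In case (b), $z$ vanishes at $q_0$ for an open set of directions. Being polynomial, it vanishes for all directions, and \eqref{eq:claim} follows.

For any other $b$, let $\Gamma$ be the normalization of the curve $b=0$. It is a compact connected Riemann surface, with local holomorphic lifts $\xi(\zeta)\in\C^3\setminus0$. Call $\zeta$ \emph{real} if $[\xi(\zeta)]\in\R P^2$. Call it \emph{exceptional} if, in addition, $[\xi(\zeta)]$ is a singular point of the reduced curve $a_0=0$. Let $\Gamma^*$ be the complement of the finite set of exceptional points.

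For nonreal $\zeta$, the only real line orthogonal to $\xi$ is $\kappa(\zeta)=\R\,i\xi\times\bar\xi$. Near a real point of $\Gamma^*$ we can arrange that $\xi(\bar\zeta)=\overline{\xi(\zeta)}$. The real points there form an arc, and $i\xi\times\bar\xi/\im\zeta$ extends analytically across it, with the value $2\xi\times d\xi/d\zeta\ne0$. So $\kappa$ is smooth on $\Gamma^*$, and
$$
\Omega=\{(q,\zeta)\in S^2\times\Gamma^*:\ q\in\kappa(\zeta)\}
$$
is an unramified double cover of $\Gamma^*$. We refer to the zeros of $\zeta\mapsto\ip q{\xi(\zeta)}$ as the \emph{roots} of $q$. They are isolated, so by Hurwitz's theorem the projection $\Omega\to S^2$ is open at nonreal points.

On $\Omega$, the vector $\partial q/\partial\bar\zeta$ is orthogonal to $q$ and to $\xi$, and so is a smooth multiple of $u$. As $z$ is holomorphic in $\xi$, \eqref{eq:transport} gives $|\bar\partial z|\le C|z|$ locally on the part of $\Omega$ over $\Lambda$. Thus Fact~\ref{f:sim} applies to $z$.

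\smallskip\noindent\textbf{Step 3.} \emph{Proof of \eqref{eq:claim} in case} (a).
Real roots were treated in Step 2. Let $O$ be a component of the part of $\Omega$ over the interior $\Lambda^\circ$, and suppose $z$ is not identically zero on $O$. Then $O$ has no real points, since $z$ would vanish on an arc. Moreover,
\begin{equation}\label{eq:nolimit}
O\text{ has no limit point in $\Omega$ lying over }B\setminus\{o\}.
\end{equation}
Indeed, near such a point the extension of $z|_O$ by zero would be smooth, by \eqref{eq:adm}, and would have a zero of infinite order.

Let $\overline O$ be the closure of $O$ in $S^2\times\Gamma$. It has no point over $\pm o$. To see this, note that each root of $\pm o$ is simple and not exceptional, so it continues uniquely to nearby $q$. A real root stays real, and so is not a limit of points of $O$. If a nonreal root were such a limit, then $O$ would contain its continuation over a corner of $\Lambda^\circ$, contrary to \eqref{eq:nolimit}.

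Hence the longitude $s$ attains a maximum on $\overline O$, at some point $(q_*,\zeta_*)$. By openness and \eqref{eq:nolimit}, $\zeta_*$ is exceptional. The great circle $c=\xi(\zeta_*)^\perp$ passes through $q_*$. It is transversal to the meridians, because $o$ is ordinary.

Choose a small closed disc $D'$ about $\zeta_*$ containing no other exceptional point, and a small round disc $D$ about $q_*$ whose points have no roots on $\partial D'$. By openness, $O$ meets $D_1\times D'$ for some component $D_1$ of $(D\cap\Lambda^\circ)\setminus c$. Points off $c$ do not have $\zeta_*$ as a root. So the projection of $O\cap(D_1\times D')$ is closed as well as open in $D_1$, and hence equals $D_1$. If $q_*\in\Lambda^\circ$, this contradicts the maximality of $s$. If $q_*\in B$, then $\overline{D_1}$ contains points of $(B\cap D)\setminus c$, which contradicts \eqref{eq:nolimit}.

\smallskip\noindent\textbf{Step 4.} \emph{Proof of \eqref{eq:claim} in case} (b).
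It suffices to show that $z=0$ on $\Omega$; for real roots one then uses \eqref{eq:transport}. Take a root of an ordinary point of $B$. If it is nonreal, $z$ vanishes on an open subset of $\Omega$. If it is real, $z$ vanishes on an arc of $\Omega$, by Step 2. So $z=0$ on a component of $\Omega$. We may assume that there is a second component $O$, which is the image of the first one under $q\mapsto-q$.

If $\Gamma^*$ has an arc of real points, then \eqref{eq:transport} carries the zeros from $q$ to $-q$, and $z=0$ on $O$. If $\Gamma$ has no real points, then $O$ is compact and projects openly, hence onto $S^2$. It then has points over $B$, and again $z=0$ on $O$.

In the remaining case $\Gamma$ has an isolated real point $\zeta=0$. Choose coordinates with $\xi=(\xi',1)$, $\xi'\in\C^2$, $\xi'(0)=0$. For $e=(\cos\alpha,\sin\alpha)$, put $y=-\ip{\xi'}e$ and $y'=\partial_\alpha y$. For each $\alpha$, these are linear coordinates of $\xi'$. When $y$ is real, $q=(e,y)/\sqrt{1+y^2}$ is a point of $S^2$ orthogonal to $\xi$. Trivialize $N\otimes\C$ near the circle $y=0$. For small real $\xi'$, equation \eqref{eq:transport} takes the form
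$$
\partial_\alpha z(\alpha,\xi')=Q(\alpha,\xi')\,z(\alpha,\xi').
$$
Both $z$ and $Q$ are defined and smooth for all small $\xi'$ with real $y$, and are holomorphic in $y'$. By Borel's lemma, extend them to complex $y$ so that their $\bar\xi'$-derivatives vanish to infinite order on $\{\im y=0\}$. The function $\partial_\alpha z-Qz$ then has the same property and is zero for real $\xi'$. Therefore it vanishes to infinite order on $\{\im y=0\}$.

The two points of $\Omega$ over a small $\zeta\ne0$ are given by $e\perp\im\xi'(\zeta)$. Let $\alpha(\zeta)$ correspond to $O$. Then $|d\alpha|\le C/|\im\xi'|$. Since $z$ vanishes at $\alpha(\zeta)+\pi$, integration in $\alpha$ shows that $z|_O$ decays faster than any power of $|\zeta|$.

For real $\xi'$, let $H(\alpha,\xi')$ solve $\partial_\alpha H=QH$, $H(0,\xi')=I$. This matrix is $2\pi$-periodic in $\alpha$. Where $a_0(\xi)\ne0$, this holds because the $Z_i$ give all solutions, and elsewhere it follows by continuity. Put
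$$
h(\zeta)=H(\alpha(\zeta),\operatorname{Re}\xi'(\zeta))^{-1}\,z(\alpha(\zeta),\xi'(\zeta)).
$$
Since $Q(\alpha,\xi')-Q(\alpha,\operatorname{Re}\xi')=O(|\im\xi'|)$, we get
$$
|\bar\partial h|\le C\big(1+|\im\xi'|\,|d\alpha|\big)|h|\le C'|h|.
$$
By Fact~\ref{f:sim}, $h=0$, and so $z=0$ on $O$.

\smallskip\noindent\textbf{Step 5.} \emph{Cancellation.}
At an ordinary point, the binary form $b(q\times u)$ has simple roots. By \eqref{eq:claim} and continuity, $\Psi=b(\xi)\Psi_1$, with $\Psi_1$ smooth, wherever this form is nonzero.

The form is zero only if $b$ is proportional to $\ip{q_0}\xi$ and $q=\pm q_0$. In central projection coordinates at such a point, $b$ is $x_1u_2-x_2u_1$ up to a nonvanishing factor, and $\Psi=0$ for $u=x$. So every homogeneous term of the Taylor series of $\Psi$ is divisible by the prime polynomial $x_1u_2-x_2u_1$. Take a smooth $\Psi_2$ such that $b\Psi_2$ and $\Psi$ have the same Taylor series. Then $b(\Psi_1-\Psi_2)$ vanishes to infinite order at $x=0$. Division by $b$ loses only a power of $|x|$ in each derivative, so $\Psi_1$ is smooth at $x=0$ too.

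The function $b(\xi)$ is constant along geodesics and is not a zero divisor in the ring of Taylor series. Hence $(a/b,\Psi_1)$ is admissible, contrary to the choice of $(a,\Psi)$.
\end{proof}

\subsection{Spheres and a polynomial kernel vector}\label{ss:spheres}

\begin{lemma}\label{l:sphere}
For every $x\in\bZ$, the map $f_x$ extends to a totally geodesic isometric immersion of $S^2$.
\end{lemma}

\begin{proof}
It suffices to prove that $\bZ$ is invariant under $\rho_s$. Indeed, Lemma~\ref{l:est} then applies with $\mu_\pi=0$ for all $s$. At $t=\pi$, \eqref{eq:frame} shows that the meridians end at one point $p'$, with velocities running over a great circle at unit speed. So near $-o$ the map is $\exp_{p'}\circ L\circ\exp_{-o}^{-1}$ with $L$ linear.

\smallskip\noindent\textbf{Step 1.} \emph{Choice of the initial pair.}
Let $x_0=(v,w)\in\cZ$. As $\cZ\to SM$ is a submersion, there are $2r$ curves in $\cZ$ through $x_0$ whose velocities $\eta_i$ give a fundamental system $Y_{\eta_i}$ on a thin lune. Call $x_0$ \emph{generic} if they can be chosen so that $o$ is ordinary.

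Generic pairs are dense in $\cZ$. Indeed, $E(v)$ is cut out by finitely many $J_{t_i}$ with $0<t_i<\pi$. For small $\tau$, the space $E(\dot\gamma_v(\tau))$ is therefore contained in the parallel translate of $E(v)$, and equals it by the minimality of $k$. So $\phi_\tau$ locally preserves $\cZ$. Apply $\phi_\tau$ to $x_0$ and to the $2r$ curves. A totally geodesic map is determined by its $1$-jet, so near the middle of the meridian $s=0$ the maps $f_x$ change only by a fixed rotation of $S^2$. In other words, $a_0$ is kept and $o$ moves along this meridian. Thus $\phi_\tau x_0$ is generic for all small $\tau>0$.

Fix a generic $x_0$, lying over $p$. Let $s_1>0$ be the supremum of those $s'$ for which $x_0$ has a neighbourhood $\mathcal O$ in $\cZ$ with $\rho_s\mathcal O\subset\bZ$ for all $s\in[0,s']$. We will show that $s_1>1$. By density, it then follows that $\rho_s\bZ\subset\bZ$ for $s\in[0,1]$, and hence for all $s$. So assume $s_1\le1$, and let $\Lambda$ be the corresponding lune.

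\smallskip\noindent\textbf{Step 2.} \emph{There are $t_1,\dots,t_l\in[0,\pi]$ such that the matrix $\mathbf J$ obtained by stacking the $J_{t_i}$ has an $m\times m$ minor $\Delta$ for which $\Delta(v(s))$ has a nonzero Taylor series at $s_1$.}

Put $\cT=T_{x_0}\cP$ and $\cT_0=T_{x_0}\cZ$. For $0\le s\le s_1$ and $0\le t\le\pi$, the function $G_t\circ\rho_s$ is critical at $x_0$. Let $H_{s,t}$ be its Hessian there, and let $A_{s,t}$ be the differential of $\theta_t\circ\rho_s$ at $x_0$. By the definition of $s_1$, we have $\cT_0\subset\ker H_{s,t}$. For $y\perp v,w$, put $\iota_sy=(-\sin s\,y,\cos s\,y)\in\cT$. Then $d\rho_s(\iota_sy)=(0,y)$, and so
\begin{equation}\label{eq:HA}
H_{s,t}(\eta,\iota_sy)=2\ip{A_{s,t}\eta}y,\qquad A_{s,t}\,\iota_sy=J_t(v(s))y.
\end{equation}
Apply Lemma~\ref{l:est} along a curve with velocity $\eta$, and divide by its parameter. For $t$ in a compact subset of $(0,\pi)$, we obtain
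\begin{equation}\label{eq:lin}
|A_{s,t}\eta|+|(\partial_sA_{s,t})\eta|+|\cD Y_\eta|(s,t)\le C\max_{0\le\tau\le\pi}\big(|H_{s,\tau}\eta|+|\partial_\tau H_{s,\tau}\eta|\big).
\end{equation}
In particular, the $Y_{\eta_i}$ form a fundamental system on all of $\Lambda$.

Let $\F=\R((s-s_1))$, and denote Taylor series at $s_1$ by hats. By \eqref{eq:span}, $\cT_0$ and the image of $\iota_0$ span $\cT$. As $\iota_s$ is analytic in $s$, the space $\cT_0$ and the image of $\hat\iota$ span $\cT\otimes\F$. Put
$$
\cN=\{\eta\in\cT\otimes\F:\ \hat H_t\eta=0\text{ for all }t\}\supset\cT_0\otimes\F .
$$
By \eqref{eq:HA}, any $\eta$ with $\hat A_t\eta=0$ for all $t$ lies in $\cN$.

Take a power series in $\cN$, and realize it by a smooth function $\eta(s)$. The right-hand side of \eqref{eq:lin} then vanishes to infinite order at $s_1$. Hence so do $A_{s,t}\eta$ and $(\partial_sA_{s,t})\eta$, and therefore so does $A_{s,t}\,\partial_s\eta$. Thus $\cN$ is stable under $\partial_s$. The derivative of a vector of the reduced echelon basis of $\cN$ lies in $\cN$ and has zero pivot entries, so it is zero. This shows that $\cN$ is spanned by constant vectors.

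Let $\eta\in\cN$ be constant. Modulo $\cT_0$, we may take $\eta=(0,y)$. By \eqref{eq:lin}, $\cD Y_\eta$ vanishes to infinite order on the side $s=s_1$, including $o$ by continuity. Lemma~\ref{l:cont}(a) gives a Jacobi section on $\Lambda$ satisfying \eqref{eq:jet}. By Lemma~\ref{l:crit}, $y\in E(v)$, that is, $\eta\in\cT_0$.

So $\cN=\cT_0\otimes\F$, which has codimension $m$. By \eqref{eq:HA}, the common kernel of the $\hat J_t$ on $\{v,w\}^\perp\otimes\F$ is $\hat\iota^{-1}(\cN)$, and it also has codimension $m$. This proves the claim.

\smallskip\noindent\textbf{Step 3.} \emph{Passing through $s_1$.}
Using a local frame, define $\mathbf J$ and $\Delta$ over a neighbourhood of $p$. Where $\Delta(v)\ne0$, the minimality of $k$ gives $v\in\cU$ and $\ker\mathbf J(v)=E(v)\oplus\R v$. There the least nonzero singular value of $\mathbf J(v)$ is at least a fixed positive multiple of $|\Delta(v)|$.

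By Step 2, there are $j\ge0$, $\delta\in(0,s_1)$ and a neighbourhood $\mathcal O$ of $x_0$ in $\cZ$ with the following two properties. For every $x=(v,w)\in\mathcal O$, the $j$th derivative of $\Delta(v(s))$ has no zeros in $[s_1-\delta,s_1+\delta]$. Also, $\rho_sx\in\bZ$ for $0\le s\le s_1-\delta$.

Fix such an $x$, and suppose $\rho_sx\in\bZ$ for $0\le s\le s_2$, where $s_1-\delta\le s_2<s_1+\delta$. Then $|\Delta(v(s_2+\varepsilon))|\ge c\,\varepsilon^j$ for $0<\varepsilon\le\varepsilon_0$, with some $c,\varepsilon_0>0$. The smooth function $\mathbf J(v(s))w(s)$ is zero on $[0,s_2]$, so it vanishes to infinite order at $s_2$. Projecting $w(s_2+\varepsilon)$ to $E(v(s_2+\varepsilon))$ and normalizing, we get a pair $x_\varepsilon\in\cZ$ at distance $O(\varepsilon^{j+1})$ from $\rho_{s_2+\varepsilon}x$.

Rotation preserves this distance. So for small $\varepsilon$, the minor $\Delta$ is nonzero along $\rho_\sigma x_\varepsilon$ for $0\le\sigma\le\varepsilon_0-\varepsilon$. This arc lies over $\cU$, and hence stays in $\cZ$ by Lemma~\ref{l:tangent}. Letting $\varepsilon\to0$, we find that $\rho_sx\in\bZ$ up to $s=s_2+\varepsilon_0$.

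As $\bZ$ is closed, it follows that $\rho_s\mathcal O\subset\bZ$ for $0\le s\le s_1+\delta$. This contradicts the definition of $s_1$.
\end{proof}

\begin{lemma}\label{l:poly}
1) There are a point $p\in M$ and a homogeneous polynomial map $P:T_pM\to T_pM$ such that $v\in\cU$ and $0\ne P(v)\in E(v)$ for all unit vectors $v$ outside a proper algebraic cone.

2) Every geodesic lies in a totally geodesic immersed unit two-sphere, and so has period $2\pi$.
\end{lemma}

\begin{proof}
The operators $J^{(i)}(v)=\partial_t^iJ_t(v)|_{t=0}=(\n^i_{v,\dots,v}\tR)(\cdot,v)v$ are homogeneous polynomials in $v$. Let $E^j(v)\supset E(v)$ be the common kernel of $J^{(0)},\dots,J^{(j)}$ in $v^\perp$. We claim that $E^n=E$ on a dense subset of $\cU$.

Every nonempty open subset of $\cU$ contains a smaller one on which $E^0,\dots,E^n$ have constant dimensions. There $E^j=E^{j+1}$ for some $j<n$. Differentiating the equations $J^{(i)}y=0$, $i\le j$, along a geodesic, we see that $E^j$ is parallel. So on a still smaller open set $U$ we have $E^j=E^n=E_\ell$ for some small $\ell$.

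Let $x=(v,w)\in\cZ$ with $v\in U$, and let $y\in E_\ell(v)$, $y\perp w$. By Lemma~\ref{l:sphere}, varying $x$ in $\cZ$ gives a fundamental system on all of $S^2$. The vector $(0,y)$ is tangent to $\cZ_\ell(U)$. So by Lemmas~\ref{l:est} and \ref{l:tangent}, $Y_{(0,y)}$ is a Jacobi section on a sector $B=\{|s|<\delta,\ 0<t<\ell\}$. Lemma~\ref{l:cont}(b) extends it to a Jacobi section on $S^2$, which satisfies \eqref{eq:jet} by continuity. By Lemma~\ref{l:crit}, $y\in E(v)$. This proves the claim.

Let $M_0$ be the set of points $p$ such that $\dim E^n(v)=k$ for some unit $v\in T_pM$. By the claim, $M_0$ is dense in the projection of $\cU$. For $p\in M_0$, stack the matrices $J^{(0)}(v),\dots,J^{(n)}(v)$ and the row $v^t$. The resulting polynomial matrix has rank at most $n-k$, with equality outside a proper algebraic cone. For unit $v$ outside this cone, $v\in\cU$ and the kernel is $E^n(v)=E(v)$. Cramer's rule gives a nonzero homogeneous polynomial vector $P$ in the kernel. Adding its zeros to the cone, we get assertion 1.

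For the same $v$ and $0\le t\le\pi$, parallel translation maps $E(\dot\gamma_v(-t))$ into $E^n(v)$, so $\dot\gamma_v(-t)\in\cU$. Hence the closure of $M_0$ contains the ball of radius $\pi$ about every point of $M_0$. It follows that $M_0$ is dense in $M$, and so $\cU$ is dense in $SM$. Thus $\bZ$ projects onto $SM$, and assertion 2 follows from Lemma~\ref{l:sphere}.
\end{proof}

\subsection{The length of the geodesics}\label{ss:period}

We now use the following results.

\begin{fact}\label{f:besse}
Let $M^n$ be a compact, simply connected manifold all of whose geodesics are closed.
\begin{enumerate}
\item $M$ has the integral cohomology ring of a simply connected compact rank one symmetric space \emph{(Bott--Samelson and McCleary; see \cite[Chapter 7]{Be} and the introduction of \cite{RW})}.
\item If $M$ is homeomorphic to $S^n$, $n\ge4$, then all geodesics have the same least period \emph{(Radeschi--Wilking \cite{RW})}.
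\item If $M$ is homeomorphic to $S^n$ and all geodesics have least period $2\pi$, then $M$ has the volume of the unit sphere \emph{(Weinstein \cite{We} for even $n$, Yang \cite{Ya} for odd $n$)}.
\end{enumerate}
\end{fact}

Let $M$ be as in the Theorem. By Lemma~\ref{l:poly}, it is compact and its geodesics are closed. If $n$ is odd, it is a homology sphere by Fact~\ref{f:besse}(1). So under either hypothesis it is a homotopy sphere, and hence is homeomorphic to $S^n$ by the theorems of Smale and Freedman.

By Fact~\ref{f:besse}(2), the geodesics have a common least period $L$, and $2\pi/L$ is an integer. If $L<\pi$, an immersion $f_x$ from Lemma~\ref{l:sphere} would be constant on the circle $t=L$. So $L=\pi$ or $L=2\pi$.

\begin{lemma}\label{l:pi}
$L\ne\pi$.
\end{lemma}

\begin{proof}
Suppose $L=\pi$. All cohomology groups below have coefficients in $\mathbb Z_2$.

Let $\mathbb PM$ be the projectivized tangent bundle, and let $c$ be the first Stiefel--Whitney class of its tautological line bundle. Let $u$ be the generator of $H^n(M)$, and also its pull-back to $\mathbb PM$. The Stiefel--Whitney classes of $M$ of positive degree vanish. So $c^n=0$, and $c^{n-1}$ spans $H^{n-1}(\mathbb PM)$.

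The geodesic flow and the reversal $v\mapsto-v$ generate a free action of $O(2)$ on $SM$. Hence the unoriented geodesics form a closed manifold $\mathcal G$ of dimension $2n-2$, and $\varpi:\mathbb PM\to\mathcal G$ is a circle bundle. Writing $\varpi_!$ for integration over the fibre, we claim that
\begin{equation}\label{eq:tau}
\varpi^*\varpi_!u=c^{n-1}.
\end{equation}
The class $u$ is Poincar\'e dual to a fibre $\mathbb P(T_pM)$, and $\varpi$ immerses this fibre in $\mathcal G$. So the value of $\varpi^*\varpi_!u$ on $\mathbb P(T_pM)$ is the self-intersection number of this immersion. After a small perturbation every double point contributes twice, so modulo $2$ this number is the top Stiefel--Whitney number of the normal bundle. The normal bundle is the orthogonal complement of the tautological line in $T_pM$. Its total class is $(1+c)^{-1}$, and its top class is $c^{n-1}\ne0$. This proves \eqref{eq:tau}.

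Take $p$ and $P$ from Lemma~\ref{l:poly}, and resolve the indeterminacy of the rational map $[v]\mapsto[P(v)]$ by blow-ups with smooth centres \cite{Hi}. We get a closed manifold $X$ and a map $\beta:X\to\mathbb P(T_pM)$ which is a diffeomorphism between open dense subsets and has degree $1$ modulo $2$. In particular,
\begin{equation}\label{eq:nonzero}
\beta^*c^{n-1}\ne0.
\end{equation}
The lines $\R v$ and $\R P(v)$ extend to orthogonal line subbundles $L_1,L_2$ of $X\times T_pM$. By continuity, the pairs of unit vectors from $L_1$ and $L_2$ belong to $\bZ$.

Let $L_0$ be the trivial line bundle over $X$, and put $\cV=L_0\oplus L_1\oplus L_2$. Since geodesics have period $\pi$, the formula
$$
F([\cos t,\ \sin t\,y])=\exp_p(ty),\qquad y\in L_1\oplus L_2,\ |y|=1,
$$
defines a map $F:\mathbb P(\cV)\to M$. By Lemma~\ref{l:sphere}, its restriction to each fibre is a totally geodesic isometric immersion of $\R P^2$. If $\alpha\in H^1(\mathbb P(\cV))$ is the tautological class, the Leray--Hirsch theorem gives
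$$
F^*u=u_0+u_1\alpha+u_2\alpha^2,\qquad u_i\in H^{n-i}(X).
$$

Let $\mathcal L\to X$ be the bundle of two-planes in $\cV$, with the tautological plane bundle $\Pi$, and put $\sigma=w_1(\Pi)$. The classes $1,\sigma,\sigma^2$ form a basis of $H^*(\mathcal L)$ over $H^*(X)$, and $H^*(\mathcal L)$ injects into $H^*(\mathbb P(\Pi))$.

A point of $\mathbb P(\Pi)$ is a point of one of our projective planes together with a line through it. So the differential of $F$ along the fibres defines a map $\Phi:\mathbb P(\Pi)\to\mathbb PM$. Since $L=\pi$, it takes each fibre of $\mathbb P(\Pi)\to\mathcal L$ homeomorphically onto a fibre of $\varpi$. Hence $\Phi^*$ commutes with integration over the fibre. The tangent line to a fibre of $\mathbb P(\Pi)$ at $l$ is $\mathrm{Hom}(l,\Pi/l)$, so $\Phi^*c=\sigma$. The fibre integrals of $1,\alpha,\alpha^2$ are $0,1,\sigma$. Pulling back \eqref{eq:tau}, we obtain
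$$
\sigma^{n-1}=u_1+u_2\sigma .
$$
Multiply this by $\sigma$ and use $c^n=0$. Then $u_1\sigma+u_2\sigma^2=0$, so $u_1=u_2=0$, and therefore $\Phi^*c^{n-1}=\sigma^{n-1}=0$.

On the other hand, the flag $L_0\subset L_0\oplus L_1$ is a section of $\mathbb P(\Pi)\to X$ whose composition with $\Phi$ is $\beta$. This contradicts \eqref{eq:nonzero}.
\end{proof}

Thus $L=2\pi$, and Fact~\ref{f:besse}(3) gives assertion 1 of the Theorem. Assertion 2 is then the equality case of Bishop's volume comparison theorem. \qed

\section{The remaining manifolds of even dimension}\label{s:even}

Let $M^n$ be complete and simply connected, with $\sec\ge1$ and positive spherical rank, and suppose that it is not the unit sphere. By Lemma~\ref{l:poly}, Fact~\ref{f:besse}(1) and the Theorem, $M$ has the cohomology ring of one of the spaces in Example~\ref{ex:proj}. The generator of this ring has degree $d\in\{2,4,8\}$, and $n\ge2d$.

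Berger's conjecture (see \cite{RW}) predicts that Fact~\ref{f:besse}(2) holds for these manifolds too. Whenever it does, their spherical rank is at least that of the model.

\begin{proposition*}
If all geodesics of such a manifold $M$ have the same least period $L$, then $L=\pi$ and the spherical rank of $M$ is at least $n-d$.
\end{proposition*}

\begin{proof}
As before, $L=\pi$ or $L=2\pi$. The energy on the free loop space is a Morse--Bott function (see \cite{RW}), and $\pi_d(M)\ne0$. So some nonconstant closed geodesic has index at most $d-1$. An iterate of a geodesic has at least the index of that geodesic, and the prime geodesics form one connected critical manifold. Hence every prime geodesic has index at most $d-1$.

If $L=2\pi$, the index form is negative definite on the fields $\sin(t/2)\,Y$, with $Y$ parallel and normal. This gives $n-1\le d-1$, which is false. So $L=\pi$.

On the fields $\sin t\,Y$ with $Y(0)=y$, the index form equals $-\int_0^\pi\sin^2t\,\ip{J_t(v)y}y\,dt$. It is negative definite on the orthogonal complement of $E(v)$ in $v^\perp$. Therefore $m\le d-1$, that is, $k\ge n-d$. By Lemma~\ref{l:sphere}, every complete geodesic $\gamma_v$ with $v\in\cU$ has spherical rank $k$. Since $\cU$ is dense, every geodesic has spherical rank at least $k$.
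\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W.~Ballmann, Nonpositively curved manifolds of higher rank, Ann. of Math. \textbf{122} (1985), 597--609.

\bibitem{Be} A.~Besse, Manifolds all of whose geodesics are closed, Springer-Verlag, Berlin, 1978.

\bibitem{BS} K.~Burns, R.~Spatzier, Manifolds of nonpositive curvature and their buildings, Publ. Math. IH\'ES \textbf{65} (1987), 35--59.

\bibitem{FHS} A.~Floer, H.~Hofer, D.~Salamon, Transversality in elliptic Morse theory for the symplectic action, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{Ha} U.~Hamenst\"adt, A geometric characterization of negatively curved locally symmetric spaces, J. Differential Geom. \textbf{34} (1991), 193--221.

\bibitem{Hi} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{LM} C.~LeBrun, L.~Mason, Zoll manifolds and complex surfaces, J. Differential Geom. \textbf{61} (2002), 453--535.

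\bibitem{Lin} S.~Lin, Curvature free rigidity for higher rank three-manifolds, arXiv:1608.04810.

\bibitem{N} Y.~Nikolayevsky, Riemannian manifolds of dimension $7$ whose skew-symmetric curvature operator has constant eigenvalues, arXiv:math/0311429.

\bibitem{RW} M.~Radeschi, B.~Wilking, On the Berger conjecture for manifolds all of whose geodesics are closed, Invent. Math. \textbf{210} (2017), 911--962.

\bibitem{Ra} Z.~Raki\'c, On duality principle in Osserman manifolds, Linear Algebra Appl. \textbf{296} (1999), 183--189.

\bibitem{SSS} B.~Schmidt, K.~Shankar, R.~Spatzier, Positively curved manifolds with large spherical rank, Comment. Math. Helv. \textbf{91} (2016), 219--251.

\bibitem{SSW} K.~Shankar, R.~Spatzier, B.~Wilking, Spherical rank rigidity and Blaschke manifolds, Duke Math. J. \textbf{128} (2005), 65--81.

\bibitem{SS} R.~Spatzier, M.~Strake, Some examples of higher rank manifolds of nonnegative curvature, Comment. Math. Helv. \textbf{65} (1990), 299--317.

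\bibitem{We} A.~Weinstein, On the volume of manifolds all of whose geodesics are closed, J. Differential Geom. \textbf{9} (1974), 513--517.

\bibitem{Ya} C.~T.~Yang, Odd-dimensional wiedersehen manifolds are spheres, J. Differential Geom. \textbf{15} (1980), 91--96.

\end{thebibliography}
\end{document}
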